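\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cHZ}{c_{\mathrm{HZ}}}
\newcommand{\Ol}{\mathcal{O}_\lambda}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Hofer--Zehnder capacity and coarea formula]{Hofer--Zehnder capacity of coadjoint orbits and the coarea formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds of Caviedes Castro for the Hofer--Zehnder capacity of coadjoint orbits of compact Lie groups, and of his formula for the unitary group. The upper bound comes from the coarea formula on a single pseudoholomorphic curve. The proof does not use Floer's equation, quantum Schubert calculus or the classification of root systems.
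\end{abstract}

\maketitle

\section{Introduction}

Gromov's nonsqueezing theorem \cite{Gromov} showed that symplectic manifolds have a size which volume does not detect. Hofer and Zehnder \cite{HZ} proposed to measure this size with periodic orbits. Call a smooth function $H$ on a closed symplectic manifold $(M,\omega)$ \emph{slow} if its Hamiltonian flow has no nonconstant periodic orbit of period less than one, and write $\osc H=\max H-\min H$. The \emph{Hofer--Zehnder capacity} is
\[
\cHZ(M,\omega):=\sup\{\osc H \mid H:M\to\R \text{ slow}\}.
\]

The purpose of this paper is to give a simpler proof of the following theorem. The normalizations are fixed in Section \ref{sec:orbits}.

\begin{theorem}[Caviedes Castro \cite{Cav}]\label{main}
Let $G$ be a compact connected simple Lie group with positive roots $R^+$, simple roots $S$ and highest root $\rho$, and let $w_0$ be the longest element of its Weyl group. Expand each root as $\beta=\sum_{\alpha\in S}n_{\beta\alpha}\alpha$. Let $\lambda$ be any point of the closed Weyl chamber, and let $(\Ol,\omega_\lambda)$ be its coadjoint orbit with the Kostant--Kirillov--Souriau form.
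\begin{enumerate}
\item If $w_0=s_{\alpha_1}\cdots s_{\alpha_r}$ for positive roots $\alpha_1,\dots,\alpha_r$, then
\[
\cHZ(\Ol,\omega_\lambda)\le\sum_{k=1}^r|\langle\lambda,\check\alpha_k\rangle|.
\]
\item If in addition these roots are pairwise orthogonal, then
\[
\max_{\alpha\in S}\Bigl\{\sum_{k=1}^r\frac{n_{\alpha_k\alpha}}{n_{\rho\alpha}}\,|\langle\lambda,\check\alpha_k\rangle|\Bigr\}\le\cHZ(\Ol,\omega_\lambda).
\]
\item There is a decomposition of $w_0$ with pairwise orthogonal positive roots such that $r$ is the least number of reflections with product $w_0$, and $\sum_{k=1}^r(2\hgt(\check\alpha_k)-1)=|R^+|$.
\end{enumerate}
\end{theorem}

The introduction of \cite{Cav} leaves two hypotheses implicit: that $\lambda$ lies in the Weyl chamber, and the orthogonality in (2). They are imposed in Sections 3 and 7 of that paper, and neither can be omitted (Remark \ref{hyp}). The journal version \cite{Cav2} concerns spherically monotone orbits. We prove the unrestricted statement of \cite{Cav}, for regular and singular $\lambda$ alike.

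The upper bound in \cite{Cav} is deduced from two substantial theorems. The first, due to G.~Lu \cite{Lu}, bounds the capacity in terms of a nonzero Gromov--Witten invariant with two point constraints. It builds on the work of Hofer and Viterbo \cite{HV} and of Liu and Tian \cite{LiuTian}, who perturb the Cauchy--Riemann equation by the Hamiltonian and study the resulting moduli spaces with their circle action. Usher \cite{Usher} obtained such a bound from deformed Floer homology. The second theorem, due to Fulton and Woodward \cite{FW}, determines the minimal degrees in a quantum product of Schubert classes.

We use neither theorem. Given a slow Hamiltonian $H$, we write down an almost complex structure for which a pseudoholomorphic curve spends almost one unit of area, or more, per unit of $H$ that it crosses. Hence a curve through a minimum and a maximum of $H$ has area at least $\osc H$, up to a small error. Such a curve exists on a coadjoint orbit because a certain nonnegative form has positive integral. Apart from standard Lie theory, the one substantial result that we quote is the construction of genus zero Gromov--Witten classes (Theorem \ref{gw}), on which the earlier proof also depends. The lower bound is read off from a linear flow, and an induction replaces the verification of (3) type by type.

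For the unitary group the two bounds agree, and we recover the second main result of \cite{Cav}.

\begin{theorem}[Caviedes Castro \cite{Cav}]\label{unitary}
Let $\Ol$ be the coadjoint orbit of $U(n)$ with spectrum $\lambda_1\ge\dots\ge\lambda_n$. Then
\[
\cHZ(\Ol,\omega_\lambda)=\frac12\sum_{k=1}^n|\lambda_k-\lambda_{n-k+1}|.
\]
This number is the diameter of the Cayley graph of $S_n$ in which the transposition $(i\,j)$ has weight $|\lambda_i-\lambda_j|$.
\end{theorem}

The reader should compare our argument with the work of Fish and Hofer \cite{FH}, who introduced adiabatic neck stretching, that is, stretching along many energy levels at once, to prove an almost existence theorem. See also Prasad \cite{Prasad}. Our almost complex structure is of this kind. What we add is an area estimate with the sharp constant, which involves no limit of pseudoholomorphic curves. We are not aware of an earlier appearance of this estimate. The positivity argument is modeled on that of Koll\'ar \cite{Kollar} and Ruan \cite{Ruan} for uniruled varieties. The roots in (3) form Kostant's cascade \cite{Kostant}, which B\"arligea \cite{Bar} related to minimal degrees in quantum products.

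The paper is organized as follows. In the second section we prove the area estimate. In the third we fix our conventions on coadjoint orbits. The fourth and fifth sections contain the upper and the lower bound. In the sixth we treat the unitary group, and in the seventh we decompose the longest element.

\section{Hofer--Zehnder capacity and pseudoholomorphic curves}

In this section we bound the capacity of a closed connected symplectic manifold $(M,\omega)$ by the area of curves through two points.

Fix a compatible almost complex structure $J_0$. All norms refer to the metric $g=\omega(\cdot,J_0\cdot)$. Let $H$ be a slow Hamiltonian, let $X$ be its vector field, defined by $dH=\iota_X\omega$, and let $\varphi^t$ be the flow of $X$. Away from the critical points of $H$, define the one-form
\[
\theta:=g(X,\cdot)/|X|^2,\qquad\text{so that}\quad\theta(X)=1.
\]
The following lemma is the only place where slowness is used.

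\begin{lemma}\label{loops}
Let $N\subset M$ be a compact set without critical points of $H$, and let $0<\tau<1$. There is $\kappa>0$ such that every smooth loop $\gamma:\R/L\Z\to N$, with $L>0$ and $\theta(\dot\gamma)\equiv1$, satisfies
\[
L+\frac1\kappa\int_0^L|\dot\gamma-X(\gamma)|^2\,dt\ \ge\ \tau .
\]
\end{lemma}

\begin{proof}
Otherwise there are such loops $\gamma_i$ with $L_i<\tau$ and
\[
\delta_i:=\int_0^{L_i}|\dot\gamma_i-X(\gamma_i)|^2\,dt\longrightarrow0 .
\]
We may assume that $L_i\to L\in[0,\tau]$ and $\gamma_i(0)\to x\in N$. Below, $C$ denotes constants independent of $i$.

Suppose that $L>0$. The path $t\mapsto\varphi^{-t}(\gamma_i(t))$, $0\le t\le L_i$, has velocity $d\varphi^{-t}(\dot\gamma_i-X)$, so its length is at most $C\sqrt{\delta_i}$. It joins $\gamma_i(0)$ to $\varphi^{-L_i}(\gamma_i(0))$. In the limit $\varphi^{L}(x)=x$. Since $X(x)\neq0$ and $L<1$, this contradicts the slowness of $H$.

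Suppose that $L=0$. Then
\[
e_i:=\int_0^{L_i}|\dot\gamma_i|^2dt\le2\delta_i+2L_i\max|X|^2\longrightarrow0,
\]
and the length $\ell_i$ of $\gamma_i$ satisfies $\ell_i^2\le L_ie_i$. So for large $i$ the loops lie in a small coordinate ball around $x$. Let $\theta_i$ be the one-form with constant coefficients in these coordinates that agrees with $\theta$ at $\gamma_i(0)$. It is exact, and $|\theta-\theta_i|\le C\ell_i$ along $\gamma_i$. Therefore
\[
L_i=\int_{\gamma_i}\theta=\int_{\gamma_i}(\theta-\theta_i)\le C\ell_i^2\le CL_ie_i ,
\]
which is impossible once $Ce_i<1$.
\end{proof}

By a \emph{$J$-curve} we mean a $J$-holomorphic map $u:\Sigma\to M$ with connected image, where $(\Sigma,j)$ is a closed, possibly disconnected, Riemann surface. Its \emph{area} is $\int_\Sigma u^*\omega$. For instance, the normalization of a stable map is a $J$-curve.

\begin{theorem}\label{area}
Suppose that, for every $\omega$-compatible $J$, any two points of $M$ lie on a $J$-curve of area at most $a$. Then $\cHZ(M,\omega)\le a$.
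\end{theorem}

\begin{proof}
Let $H$ be slow and nonconstant. Fix $0<\tau<1$ and a compact set $K\subset(\min H,\max H)$ of regular values of $H$. By Sard's theorem the Lebesgue measure $|K|$ can be taken arbitrarily close to $\osc H$, so it suffices to prove that $a\ge\tau|K|$. Let $\kappa$ be given by Lemma \ref{loops} for $N=H^{-1}(K)$.

Where $X\ne0$, let $E$ be the orthogonal complement of the plane spanned by $X$ and $J_0X$. It is $J_0$-invariant and $\omega$-orthogonal to this plane, and $\ker dH=\R X\oplus E$. Choose a smooth function $f:M\to(0,\infty)$ that equals $\kappa/|X|^2$ on $N$ and equals $1$ near the critical set of $H$. Define
\[
JX=fJ_0X,\qquad J(J_0X)=-X/f,\qquad J|_E=J_0|_E .
\]
This structure is compatible with $\omega$. It agrees with $J_0$ where $f=1$, so it extends smoothly to $M$. At a point of $N$, a vector $w\in\ker dH$ has the form $w=\theta(w)X+v$ with $v\in E$, and
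\begin{equation}\label{pointwise}
dH(Jw)=\kappa\,\theta(w),\qquad \omega(w,Jw)=\kappa\,\theta(w)^2+|v|^2 .
\end{equation}

Let $u:\Sigma\to M$ be a $J$-curve of area at most $a$ through a minimum and a maximum point of $H$, and put $h=H\circ u$. The form $u^*\omega$ is nonnegative, so the coarea formula gives
\begin{equation}\label{coarea}
a\ge\int_\Sigma u^*\omega\ge\int_K\Bigl(\int_{h^{-1}(c)}\nu\Bigr)dc,
\qquad \nu(\zeta):=\frac{u^*\omega(\zeta,j\zeta)}{|dh(j\zeta)|}.
\end{equation}
Here $c$ runs over the regular values of $h$ in $K$, which have full measure in $K$, and $\zeta\neq0$ is tangent to $h^{-1}(c)$.

Fix such a value $c$. The compact one-manifold $h^{-1}(c)$ is nonempty because the image of $u$ is connected. Choose one of its circles. For $\zeta\ne0$ tangent to this circle, \eqref{pointwise} gives
\[
0\ne dh(j\zeta)=dH(J\,du(\zeta))=\kappa\,\theta(du(\zeta)).
\]
So the circle has a parametrization $z:\R/L\Z\to\Sigma$ for which $\gamma=u\circ z$ satisfies $\theta(\dot\gamma)\equiv1$. By \eqref{pointwise} again,
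\[
\nu(\dot z)=1+\frac1\kappa|\dot\gamma-X(\gamma)|^2 .
\]
By Lemma \ref{loops}, the inner integral in \eqref{coarea} is at least $\tau$. Hence $a\ge\tau|K|$.
\end{proof}

\begin{remark}
Unlike the results of \cite{Lu} and \cite{Usher}, Theorem \ref{area} does not address the contractibility of periodic orbits. This makes no difference for coadjoint orbits, which are simply connected.
\end{remark}

\section{Coadjoint orbits and their invariant spheres}\label{sec:orbits}

In this section we fix notation and recall standard facts. Let $G$ be a compact connected Lie group with maximal torus $T$, roots $R\subset\mathfrak t^*$, positive roots $R^+$, simple roots $S$ and Weyl group $W$. We regard $\mathfrak t^*$ as a subspace of $\mathfrak g^*$ by means of an invariant inner product. Roots are normalized so that $\exp\xi\in T$ acts on the root space $\mathfrak g_\beta$ by $e^{2\pi i\langle\beta,\xi\rangle}$. The coroot $\check\beta\in\mathfrak t$ satisfies $s_\beta\mu=\mu-\langle\mu,\check\beta\rangle\beta$, and its height $\hgt(\check\beta)$ is the sum of its coefficients in the basis of simple coroots.

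Let $\lambda\in\mathfrak t^*$ lie in the closed Weyl chamber, so that $\langle\lambda,\check\alpha\rangle\ge0$ for all $\alpha\in R^+$. For the form $\omega_\lambda$ on $\Ol$, the Hamiltonian flow of $x\mapsto\langle x,\xi\rangle$ is the coadjoint action of $\exp(\pm t\xi)$. The sign depends on conventions and does not affect the capacity. There is a parabolic subgroup $P$ of $G_\C$, containing the Borel subgroup $B$, and an identification $\Ol=G_\C/P$ that takes $w\lambda$ to $wP$ and makes $\omega_\lambda$ a K\"ahler form. We write $J_0$ for this complex structure. The Bruhat cell $Bw_0P/P$ is Zariski open and $B$ fixes $\lambda$. Hence the $G_\C$-orbit of $(\lambda,w_0\lambda)$ is Zariski open in $\Ol\times\Ol$.

Let $\mu\in W\lambda$, and let $\beta$ be a root with $s_\beta\mu\ne\mu$. The orbit of $\mu$ under the rank one subgroup of $G$ attached to $\beta$ is a $J_0$-holomorphic sphere with poles $\mu$ and $s_\beta\mu$. The flow of $\check\beta/2$ rotates it once in unit time, so its area is
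\[
|\langle\mu-s_\beta\mu,\check\beta/2\rangle|=|\langle\mu,\check\beta\rangle| ,
\]
in agreement with the normalization of \cite{Cav}. The \emph{weighted Bruhat graph} has vertex set $W\lambda$ and one edge for each of these spheres, weighted by its area.

\section{Bruhat graph and upper bounds}

In this section we check the hypothesis of Theorem \ref{area} for $M=\Ol$.

Let $d\in H_2(M;\Z)$ and $k\ge3$. For a compatible $J$, let $\Mbar_k(d,J)$ be the compact space of stable $J$-holomorphic maps of genus zero and class $d$ with $k$ marked points. Let $\overline M_{0,k}$ be the projective manifold of stable $k$-pointed curves of genus zero. Evaluation at the marked points and stabilization of the domain define a continuous map
\[
\Phi_J:\Mbar_k(d,J)\longrightarrow M^k\times\overline M_{0,k}.
\]
We use the following foundational facts.

\begin{theorem}\label{gw}
There is a class $\GW_{d,k}\in H_*(M^k\times\overline M_{0,k};\Q)$, independent of $J$, with the following properties.
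\begin{enumerate}
\item For every compatible $J$, the class $\GW_{d,k}$ pairs to zero with every closed form whose support is disjoint from the image of $\Phi_J$.
\item For $M=G_\C/P$, the space $\Mbar_k(d,J_0)$ is a projective variety of pure dimension, the maps with domain $\C P^1$ form a dense Zariski open subset of it, $\Phi_{J_0}$ is a morphism, and $\GW_{d,k}$ is the image under $\Phi_{J_0}$ of the fundamental class.
\end{enumerate}
\end{theorem}

The class $\GW_{d,k}$ is the image under $\Phi_J$ of the virtual fundamental class, whence (1); see \cite{FO,LT1}, or \cite[Theorem 1.1]{HS} for a recent construction. The structure of the moduli space in (2) is described in \cite[Theorems 1--3]{FP}. All stable maps of genus zero to $G_\C/P$ are unobstructed, so there the virtual class is the ordinary one; see also \cite{LT2}.

\begin{theorem}\label{upper}
The capacity $\cHZ(\Ol,\omega_\lambda)$ is at most the distance from $\lambda$ to $w_0\lambda$ in the weighted Bruhat graph. In particular, if $w_0=s_{\alpha_1}\cdots s_{\alpha_r}$, then
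\[
\cHZ(\Ol,\omega_\lambda)\le\sum_{i=1}^r|\langle\lambda,\check\alpha_i\rangle| .
\]
\end{theorem}

\begin{proof}
We may assume that $M=\Ol$ is not a point, so that $w_0\lambda\ne\lambda$. A path from $\lambda$ to $w_0\lambda$ is a chain of $J_0$-holomorphic spheres. If $d$ is the sum of their classes, then $\omega_\lambda(d)$ is the weight of the path. By Theorem \ref{area}, it suffices to find, for each compatible $J$ and each $p,q\in M$, a stable $J$-holomorphic map of class $d$ through $p$ and $q$.

Embed $M$ in a projective space, let $b$ be the degree of $d$ there, and take $k=2b+1$. Two maps $u,u'$ of degree $b$ from $\C P^1$ that agree at $k$ points are equal, because in homogeneous coordinates the forms $u_iu_j'-u_ju_i'$ have degree $2b$. So $\Phi:=\Phi_{J_0}$ is injective on the dense open subset of $\Mbar:=\Mbar_k(d,J_0)$ where the domain is $\C P^1$.

Let $\pi:M^k\times\overline M_{0,k}\to M^2$ be the projection to the first two factors, and put $e=\pi\circ\Phi$. Place the first two marked points at the ends of the chain, and the others at arbitrary distinct smooth points. This gives a point of $\Mbar$ that $e$ sends to $(\lambda,w_0\lambda)$. An irreducible component $Z$ containing it is preserved by the connected group $G_\C$, so $e(Z)$ contains the open orbit in $M^2$. Thus, at a general point of $Z$, the map $e$ is a submersion and $\Phi$ is an immersion.

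Let $\Omega$ be a positive volume form on $M^2$, let $\sigma$ be a K\"ahler form on $M^k\times\overline M_{0,k}$, and put $m=\dim_\C\Mbar-2\dim_\C M\ge0$. On the smooth locus of $\Mbar$ consider the top degree form $e^*\Omega\wedge\Phi^*\sigma^m$. It vanishes where $e$ is not a submersion. Elsewhere it is the product of $\Omega$ with the restriction of $\Phi^*\sigma^m$ to the complex $m$-dimensional space $\ker de$. So it is nonnegative everywhere, and positive at a general point of $Z$. By Theorem \ref{gw}(2),
\[
\langle\pi^*\Omega\wedge\sigma^m,\GW_{d,k}\rangle>0 .
\]
Now $\Omega$ is cohomologous to a form supported in an arbitrarily small neighborhood of $(p,q)$. By Theorem \ref{gw}(1), every such neighborhood meets the image of $\pi\circ\Phi_J$. This image is compact, so it contains $(p,q)$, as required.

For the last assertion, put $v_i=s_{\alpha_1}\cdots s_{\alpha_i}$ and $v_0=1$. Then $v_i\lambda=s_\beta v_{i-1}\lambda$ with $\beta=v_{i-1}\alpha_i$, and $\langle v_{i-1}\lambda,\check\beta\rangle=\langle\lambda,\check\alpha_i\rangle$. After omitting the steps where this number is zero, the points $v_i\lambda$ form a path of the stated weight.
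\end{proof}

\section{Lower bounds from the torus action}

In this section we use components of the moment map as slow Hamiltonians, as in \cite{Cav}. Their periods can be read off in the vector space $\mathfrak g^*$.

\begin{lemma}\label{lower}
If $\xi\in\mathfrak t$ satisfies $|\langle\beta,\xi\rangle|\le1$ for every root $\beta$, then
\[
\langle\lambda-w_0\lambda,\xi\rangle\le\cHZ(\Ol,\omega_\lambda).
\]
\end{lemma}

\begin{proof}
The flow of $H(x)=\langle x,\xi\rangle$ is the restriction of a linear flow on $\mathfrak g^*$, which fixes $\mathfrak t^*$ and rotates the root plane of each $\beta\in R^+$ with frequency $|\langle\beta,\xi\rangle|\le1$. A point that returns at a time $0<t<1$ has zero component in every plane of nonzero frequency, so it is fixed. Thus $H$ is slow, and $\osc H\ge H(\lambda)-H(w_0\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
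Part (1) is contained in Theorem \ref{upper}. For (2), fix $\alpha\in S$ and define $\xi\in\mathfrak t$ by $\langle\beta,\xi\rangle=n_{\beta\alpha}/n_{\rho\alpha}$ for $\beta\in R$. Lemma \ref{lower} applies because $\rho$ is the highest root. By orthogonality,
\[
\lambda-w_0\lambda=\sum_{k=1}^r\langle\lambda,\check\alpha_k\rangle\,\alpha_k ,
\]
and the coefficients are nonnegative. Pairing with $\xi$ gives (2).
\end{proof}

\begin{remark}\label{hyp}
Without orthogonality, the decomposition $w_0=s_\alpha s_\alpha s_\alpha$ for $SU(2)$ would give a lower bound three times the upper bound given by $w_0=s_\alpha$. If $\lambda$ were allowed outside the Weyl chamber, then $w_0=s_\rho$ for $SU(3)$ would give the upper bound zero for a nonzero $\lambda$ orthogonal to $\rho$.
\end{remark}

\section{The unitary group}

In this section we prove Theorem \ref{unitary}. The roots of $U(n)$ are the vectors $e_i-e_j$, their reflections are the transpositions $(i\,j)$, and $w_0$ reverses the order of the coordinates. Let $\|\sigma\|$ be the least total weight of a factorization of $\sigma\in S_n$ into transpositions. The diameter of the weighted Cayley graph is $\max_\sigma\|\sigma\|$. The next inequality is known \cite{FM,PT}, and we include a proof.

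\begin{lemma}\label{sort}
For every $\sigma\in S_n$ we have $\|\sigma\|\le F(\sigma):=\frac12\sum_i|\lambda_i-\lambda_{\sigma(i)}|$.
\end{lemma}

\begin{proof}
We use induction on the number of indices moved by $\sigma$, the identity being trivial. Let $l$ be the largest such index, and put $a=\sigma^{-1}(l)$ and $b=\sigma(l)$. The permutation $\sigma'=\sigma\,(a\,l)=(b\,l)\,\sigma$ fixes $l$, sends $a$ to $b$, and agrees with $\sigma$ elsewhere. Since $\lambda_a,\lambda_b\ge\lambda_l$,
\[
\|\sigma\|-\|\sigma'\|\le\min\{\lambda_a,\lambda_b\}-\lambda_l=F(\sigma)-F(\sigma').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{unitary}]
Put $m=\lfloor n/2\rfloor$ and
\[
D=\frac12\sum_{k=1}^n|\lambda_k-\lambda_{n-k+1}|=\sum_{k=1}^m(\lambda_k-\lambda_{n-k+1}).
\]
If $c$ is a median of the $\lambda_i$, the triangle inequality gives $F(\sigma)\le\sum_i|\lambda_i-c|=D$ for every $\sigma$. Applying in turn Lemma \ref{lower} with $\xi=e_1+\dots+e_m$, Theorem \ref{upper} and Lemma \ref{sort}, we obtain
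\[
D\le\cHZ(\Ol,\omega_\lambda)\le\|w_0\|\le\max_\sigma\|\sigma\|\le D.\qedhere
\]
\end{proof}

\section{Decomposition of the longest element}

In this section we finish the proof of Theorem \ref{main} by following Kostant's cascade \cite{Kostant}. We use two facts from \cite[Ch.~VI, \S1, nos.~8 and 10]{Bourbaki}. First, if $\beta$ is the highest root of an irreducible component of $R$, then $\langle\gamma,\check\beta\rangle\in\{0,1\}$ for every positive root $\gamma\ne\beta$. Second, the sum of the positive roots pairs to $2$ with each simple coroot.

\begin{proof}[Proof of Theorem \ref{main}, part (3)]
We construct an orthogonal decomposition satisfying the height identity by induction on $|R|$, allowing $R$ to be reducible. For empty $R$ there is nothing to prove.

Let $\alpha_1$ be the highest root of a component of $R$, and let $R'$ be the set of roots orthogonal to $\alpha_1$. As $\check\alpha_1$ is nonnegative on $S$, the set $R'$ is a root system with base $S\cap R'$. In particular its coroots have the same heights in $R'$ as in $R$. Let $w_0'$ be the longest element of its Weyl group.

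The set $R^+\setminus R'$ consists of all roots on which $\check\alpha_1$ is positive. Hence $w_0'$, which fixes $\check\alpha_1$, permutes this set, while $s_{\alpha_1}$ sends it to negative roots. On the other hand $w_0'$ sends $R^+\cap R'$ to negative roots of $R'$, which $s_{\alpha_1}$ fixes. So $s_{\alpha_1}w_0'$ makes every positive root negative, that is, $w_0=s_{\alpha_1}w_0'$. Moreover,
\[
2\hgt(\check\alpha_1)-1=\sum_{\gamma\in R^+}\langle\gamma,\check\alpha_1\rangle-1=|R^+\setminus R'| .
\]
The induction hypothesis for $R'$ now gives $w_0=s_{\alpha_1}\cdots s_{\alpha_r}$ with pairwise orthogonal positive roots and $\sum_k(2\hgt(\check\alpha_k)-1)=|R^+|$.

Finally, the fixed space of $w_0$ has codimension $r$ by orthogonality, so $w_0$ is not a product of fewer than $r$ reflections.
\end{proof}

\end{document}
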